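\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{demo}{\noindent{\it Proof.--}\ }{\hfill$\square$\medskip}

\begin{document}
\title{Forced waves for pseudo-differential operators of degree $0$:\\ saddle connections and viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

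Let $H$ be a classical self-adjoint pseudo-differential operator of degree $0$ on a closed manifold $M$ of dimension $n\ge2$, and assume that $0$ is a regular value of its principal symbol $h$. Let $Q\ge0$ be a classical self-adjoint elliptic operator of degree $2$, for instance $-\Delta$. We study, for smooth $f$, viscosity $\nu\in[0,1]$ and large $t$, the solution of
\begin{equation}\label{forced}
\frac1i\frac{du}{dt}+(H-i\nu Q)u=f,\qquad u(0)=0 .
\end{equation}
A forcing $fe^{-i\omega t}$ reduces to this case by changing $H$ into $H-\omega$.

For $\nu=0$, this model of internal waves is due to Colin de Verdi\`ere and Saint-Raymond \cite{CSR}, and Dyatlov and Zworski \cite{DZ} treated it by radial estimates. Colin de Verdi\`ere \cite{CdV} described $u(t)$ whenever the shell $h=0$ carries a global escape function. His main result, Theorem 6.1, provides such a function when $n=2$ and the foliation at infinity is Morse--Smale. In contact geometry, having an escape function is the convexity of Giroux \cite{Gi91}, and Breen \cite{Br} proved that Morse--Smale implies convex in all dimensions. For $\nu>0$, still with an escape function, Frantz and Wrochna \cite{FW} proved resolvent estimates uniform in $\nu$ and the convergence of the stationary solutions. They described $u(t)$ for times of order $\nu^{-1/3-\delta}$ and beyond. See \cite{GZ,JW} for stationary viscous problems in the analytic category.

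We go further in three ways, in every dimension.
\begin{itemize}
\item An escape function exists if and only if no Hamiltonian trajectory on the shell is bounded (Theorem \ref{th:escape}). This contains the Morse--Smale results.
\item Limiting absorption and the asymptotics of $u(t)$ hold for a class of foliations which need not have an escape function (Theorems \ref{th:lap} and \ref{th:main}, our main results). In particular, transversality can be deleted from the Morse--Smale assumption: all saddle connections are allowed as long as they form no cycle. The frequencies to be excluded form a closed null set, which we identify exactly.
\item The asymptotics hold with a rate and with no relation between $t$ and $\nu$. For time averages, the limits $t\to\infty$ and $\nu\to0$ commute, which answers a question of \cite[Section 8]{CdV}. The uniformity is new even for Morse--Smale surfaces.
\end{itemize}

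Here is the obstacle to the second point. Radial estimates cross a saddle where frequencies grow only below the Sobolev exponent $-1/2$, and a saddle where they decrease only above it. A leaf going from the first kind to the second therefore stops the usual argument. We show that the uncertainty principle allows one to cross the first kind slightly above $-1/2$, however little regularity above $-1/2$ comes in. The proof borrows Sj\"ostrand's weights \cite{Sj} and the use of a non-vanishing bracket between stable and unstable defining functions from the work of Dyatlov \cite{Dy} and Hintz \cite{Hi} on normally hyperbolic trapping. Rough invariant structures are regularized in the spirit of \cite{NZ}. Related analyses near radial points and hyperbolic fixed points are \cite{HMV,BFRZ}.

Sections \ref{s:class} and \ref{s:escape} concern the classical dynamics. The main results and an example are in Section \ref{s:main}. The estimates are proved in Sections \ref{s:comm} and \ref{s:saddle} and applied in Sections \ref{s:lap} and \ref{s:time}. Section \ref{s:open} lists what remains open, and two Appendices contain the local geometry.

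\section{Classical dynamics}\label{s:class}

Let $\Sigma_0=h^{-1}(0)\subset T^\star M\setminus0$, and let $Z_0$ be its image in $S^\star M=(T^\star M\setminus0)/\R^+$. Write $\mathcal X_hb=\{h,b\}=\partial_ph\,\partial_qb-\partial_qh\,\partial_pb$. Fix a smooth function $\rho>0$, homogeneous of degree $1$. In the coordinates $(\theta,\rho)\in S^\star M\times\R^+$,
\[ \cW:=\rho\mathcal X_h=W+a\,\rho\partial_\rho,\qquad a=\{h,\rho\}\in C^\infty(S^\star M). \]
The flow $\psi_t$ of $\cW$ is complete, and $W$ generates an oriented singular foliation $\mathcal F$ of $Z_0$. Let $\lambda=\rho^{-1}p\,dq$ be the contact form of $S^\star M$. On $\Sigma_0$ the form $\rho\lambda$ is invariant, so
\begin{equation}\label{conf}
\mathcal L_W\lambda=-a\lambda\quad\text{on }Z_0 .
\end{equation}
The singular points of $\mathcal F$ are the zeros of $\lambda|_{TZ_0}$. The invariance of the Liouville measure gives $\operatorname{div}W=-(n-1)a$ for a suitable density on $Z_0$.

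A compact invariant set $K\subset Z_0$ is {\it focusing} if $a+W\varphi>0$ on $K$ for some smooth $\varphi$, and {\it defocusing} if $a+W\varphi<0$ on $K$ for some smooth $\varphi$. These are the two cases of the condition (WH) of \cite{CdV}, and they do not depend on $\rho$.

A {\it hyperbolic element} is a hyperbolic singular point or a hyperbolic closed leaf. The time average $\bar a$ of $a$ on it is not $0$. At a singular point this is because $dh\ne0$. On a closed leaf of period $T$ it is because, by (\ref{conf}), $e^{-T\bar a}$ is an eigenvalue of the Poincar\'e map. The element is focusing if $\bar a>0$ and defocusing if $\bar a<0$. By the divergence formula, attracting elements are focusing. We call {\it focusing saddle} a focusing hyperbolic element which is not attracting.

\section{Escape functions and bounded trajectories}\label{s:escape}

An {\it escape function} is a smooth $k$, homogeneous of degree $1$, such that $\{h,k\}>0$ on $\Sigma_0$. A trajectory is {\it bounded} if $\sup_{t\in\R}\rho(\psi_t\zeta)<\infty$. The next proof adapts the argument of Ma\~n\'e \cite{Ma} and Lewowicz \cite{Le} for quasi-Anosov maps.

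\begin{theo}\label{th:escape}
An escape function exists if and only if $\Sigma_0$ contains no bounded trajectory.
\end{theo}

\begin{demo}
If $k$ is an escape function, then $\cW k\ge c\rho$ and $|k|\le C\rho$. On a bounded trajectory this gives $\int\rho\,dt<\infty$. Since $\log\rho$ is Lipschitz in $t$, both $\rho$ and $k$ tend to $0$ as $t\to\pm\infty$. This is impossible, as $k$ is strictly increasing.

Assume now that no trajectory is bounded. By compactness of $Z_0$, there is $T_0$ such that each $\zeta\in\Sigma_0$ satisfies $\rho(\psi_t\zeta)>2\rho(\zeta)$ for some $|t|\le T_0$. Iterating, we get times $t_0=0,t_1,\dots$ with $|t_{i+1}-t_i|\le T_0$ and $\rho(\psi_{t_i}\zeta)\ge2^i\rho(\zeta)$. This sequence leaves any interval $[-T,T]$. When it first does, $i\ge T/T_0$ and $t_i$ is within $T_0$ of $T$ or of $-T$. Hence
\[ \rho(\psi_T\zeta)+\rho(\psi_{-T}\zeta)\ge2^{T/T_0}e^{-T_0\max|a|}\rho(\zeta). \]
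For $T$ large, $k=\int_0^T(\rho\circ\psi_t-\rho\circ\psi_{-t})\,dt$ therefore satisfies
$\cW k=\rho\circ\psi_T+\rho\circ\psi_{-T}-2\rho>0$.
\end{demo}

\begin{rem}\rm
Morse--Smale foliations have no bounded trajectory, so we recover the existence statement of \cite[Theorem 6.1]{CdV} and Breen's theorem. Indeed, a bounded trajectory must go from a focusing element $K$ to a defocusing element $K'$, and then $\rho\to0$ at both ends. Vectors tangent to $W^u(K)$ stay bounded in the past, and vectors tangent to $W^s(K')$ stay bounded in the future. Since $\rho\lambda$ is invariant, $\lambda$ annihilates both, which contradicts transversality. Such a leaf is a retrograde connection, a known obstruction to convexity \cite{Gi00}.
\end{rem}

\section{Forced waves without an escape function}\label{s:main}

\begin{defi}\label{adm}
The foliation $\mathcal F$ is {\rm admissible} if there are disjoint compact invariant sets $K_1,\dots,K_N\subset Z_0$ such that:
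\begin{itemize}
\item each leaf outside their union has its $\alpha$-limit set in some $K_i$ and its $\omega$-limit set in some $K_j$, with $i<j$;
\item $K_N$ is focusing;
\item each other $K_j$ is either defocusing or a focusing saddle.
\end{itemize}
\end{defi}

There are two basic cases.
\begin{enumerate}
\item {\it An escape function $k=\rho k_0$ exists.} Then $Wk_0+ak_0>0$, so $W$ crosses $\{k_0=0\}$ transversally and in one direction. Take for $K_1$ and $K_2$ the maximal invariant subsets of $\{k_0\le0\}$ and $\{k_0\ge0\}$, with $\varphi=\log|k_0|$ near them.
\item {\it All limit sets belong to a finite family of hyperbolic elements, and no cycle of leaves connects these elements.} Put the attracting elements in $K_N$ and order the others. No transversality is needed.
\end{enumerate}

Let $\Lambda=(1+Q)^{1/2}$, and let $\cH^s$ be the Sobolev space with norm $\|u\|_s=\|\Lambda^su\|$. Put $R_\nu(z)=(H-i\nu Q-z)^{-1}$ for $\Im z>0$. Let $\cE$ be the set of real $\omega$ for which $(H-\omega)u=0$ has a non-zero solution in some $\cH^s$ with $s>-1/2$.

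\begin{theo}\label{th:lap}
If $\mathcal F$ is admissible, there is an open interval $J\ni0$ with the following properties.
\begin{enumerate}
\item The set $\cE\cap J$ is closed in $J$ and has measure zero. If an escape function exists, it is the set of eigenvalues of $H$ in $J$.
\item For each compact interval $I\subset J\setminus\cE$ and each $\epsilon>0$, $R_\nu(z)$ extends to a H\"older continuous function of $(z,\nu)\in(I+i[0,1])\times[0,1]$, with values in the bounded operators from $\cH^{1/2+\epsilon}$ to $\cH^{-1/2-\epsilon}$. In particular, the spectrum of $H$ in $J\setminus\cE$ is absolutely continuous.
\item If $\omega\in\cE$, there is a smooth $f$ for which $(H-\omega)v=f$ has no solution in $\bigcap_{\epsilon>0}\cH^{-1/2-\epsilon}$. So no point of $\cE$ can be allowed in item 2.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:main}
Assume that $\mathcal F$ is admissible and that $0\notin\cE$. Let $u_\infty=(H-i0)^{-1}f$. The solution of (\ref{forced}) can be written
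\[ u_\nu(t)=u_\infty+e_\nu(t)+r_\nu(t), \]
where, for each $\epsilon>0$, there are $\alpha,C>0$ such that for all $t\ge1$ and all $\nu\in[0,1]$
\[ \|e_\nu(t)\|_{-1/2-\epsilon}\le C(t^{-\alpha}+\nu^\alpha),\qquad
\|r_\nu(t)\|_0+\Big\|\int_0^tr_\nu\Big\|_0\le C . \]
Hence $T^{-1}\int_0^Tu_\nu\,dt\to u_\infty$ in $\cH^{-1/2-\epsilon}$ when $T\to\infty$ and $\nu\to0$ in any manner. For $\nu=0$, we also have $\|u_0(t)\|_0^2=2t\Im\la u_\infty,f\ra+o(t)$.
\end{theo}

The term $r_\nu$ is needed in general, because a non-zero eigenvalue of $H$ produces a lasting oscillation when $\nu=0$.

\subsection*{An example in each dimension}

On the torus $(\R/2\pi\mathbb Z)^n$, let
\[ F=(2+\cos q_2)\sin q_1+\sum_{i\ge3}(i+1)\cos q_i,\qquad h=\frac{p\cdot\nabla F}{|p|},\qquad\rho=|p| . \]
At each critical point, the Hessian of $F$ is diagonal with distinct non-zero entries $\mu_i$. So $0$ is a regular value of $h$, and on $\Sigma_0$ the field $\cW$ is the cotangent lift of $\nabla F$.

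The function $F$ increases strictly along the leaves, except in the fibres over its critical points. In such a fibre, the flow is the projectivization of $\dot p_i=-\mu_ip_i$, which is a gradient flow. Its fixed points are the directions of the axes. On the $k$-th axis, the eigenvalues of $W$ on $Z_0$ are $\mu_i$ and $\mu_k-\mu_i$, for $i\ne k$, and none vanishes. Limit sets are chain transitive, hence reduce to such points, and there is no cycle. We are thus in case 2 above.

On the other hand,
\[ |q_1|<\pi/2,\quad q_2=\pi,\quad q_i=0\ (i\ge3),\quad p=(0,\cos q_1,0,\dots,0) \]
is a bounded trajectory. {\it There is no escape function}, and the results of \cite{CSR,CdV,DZ,FW} do not apply. The condition $0\notin\cE$ is generic, by Remark \ref{generic} below.

\section{Commutator estimates}\label{s:comm}

In Sections \ref{s:comm}--\ref{s:lap}, $L=H-z-i\nu Q$ with $\Im z\ge0$ and $0\le\nu\le1$. Unless stated otherwise, $u$ is smooth and the constants do not depend on $u,z,\nu$. Lower order terms are measured by
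\[ [u]=\|u\|_{-3/4}+\sqrt\nu\,\|u\|_{3/4}. \]

For $0\le\delta<1/2$, let $S^m_\delta$ and $\Psi^m_\delta$ be H\"ormander's classes of type $(1-\delta,\delta)$. In these classes, each derivative in $\theta$ or $\log\rho$ costs $\rho^\delta$. The symbol expansions gain $1-2\delta$ orders at each step, and so does the sharp G\r{a}rding inequality, for scalar or matrix symbols \cite[Chapter 18]{Ho}. Symbols are only specified for large $\rho$, and $\Op$ sends real symbols to symmetric operators.

For any $B\in\Psi^m_\delta$, the symmetry of $H$ gives
\begin{equation}\label{ident}
\Re\la i[H,B]u,Bu\ra=\Im\la BLu,Bu\ra+\Im z\,\|Bu\|_0^2+\nu\Re\la BQu,Bu\ra .
\end{equation}
Since $[B,Q]\in\Psi_\delta^{m+1+\delta}$, we have $\Re\la BQu,Bu\ra\ge\frac12\|Bu\|_1^2-C\|u\|^2_{m+\delta}$. Hence, if $m\le1/4$,
\begin{equation}\label{basic}
\tfrac\nu2\|Bu\|_1^2-\Re\la i[H,B]u,Bu\ra\le|\la BLu,Bu\ra|+C[u]^2 .
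\end{equation}

\begin{lemm}\label{l:class}
Let $|s|\le1/4$. Let $b$ and $e$ be smooth, real and homogeneous of degrees $s$ and $0$, with $b\,\cW b\le-cb^2+e^2\rho^{2s}$ for some $c>0$. Then $B=\Op(b)$ satisfies
\[ \|Bu\|_{-1/2}+\sqrt\nu\,\|Bu\|_1\lesssim\|Lu\|_{s+1/2}+\|\Op(e)u\|_{s-1/2}+[u]. \]
\end{lemm}

\begin{demo}
The principal symbol of $iB^*[H,B]$ is $b\,\cW b/\rho$. Apply the sharp G\r{a}rding inequality in (\ref{basic}). Its error is $C\|u\|_{s-1}^2\le C[u]^2$.
\end{demo}

Fix $\sigma\in(0,1/4)$ and put
\[ D=\|Lu\|_{1/2+\sigma}+[u]. \]
A compact set $F\subset S^\star M$ is {\it controlled at order} $s\le\sigma$ if $\|Au\|_{s-1/2}\lesssim D$ for some $A\in\Psi^0$ elliptic on $F$. By elliptic parametrices, this property passes to finite unions and to small neighbourhoods.

\begin{lemm}\label{l:ell}
If $\omega_0>0$ and $|\Re z|\le\omega_0$, the set $\{|h|\ge2\omega_0\}$ is controlled at order $\sigma$.
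\end{lemm}

\begin{demo}
Let $B$ have degree $\sigma-1/2$ and be microsupported in $\{\pm h>3\omega_0/2\}$. Then
\[ \Re\la BLu,Bu\ra=\la(H-\Re z)Bu,Bu\ra+O\big(\|u\|^2_{\sigma-1}+\nu\|u\|_\sigma^2\big). \]
By G\r{a}rding's inequality, $\pm$ the first term on the right is at least $c\|Bu\|_0^2-C[u]^2$.
\end{demo}

\section{Crossing a focusing saddle}\label{s:saddle}

From now on $\mathcal F$ is admissible. The first condition of Definition \ref{adm} says that the $K_j$ form a Morse decomposition. There is then a smooth function $\ell$ on $Z_0$ with $\ell=j$ on $K_j$ and $W\ell>0$ outside $\bigcup K_j$ (see \cite{Co}, and \cite{FP} for smoothness). We extend $\ell$ smoothly to $S^\star M$. Replacing $\rho$ by some $\rho e^\varphi$, we may assume that $a>0$ on all the focusing saddles.

\begin{prop}\label{p:saddle}
Let $K=K_j$ be a focusing saddle. There are a compact neighbourhood $V$ of $K$ in $S^\star M$ and $c_0>0$, independent of $\sigma$, with the following property. If $\{\ell\le j-c_0\}$ is controlled at some positive order, then so is $V$.
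\end{prop}

The proof rests on the next lemma, proved in Appendix \ref{a:geom}. Inequalities between matrices refer to their symmetric parts.

\begin{lemm}\label{l:geom}
On a neighbourhood $U$ of $K$ there are vector-valued functions $x\in C^\infty$ and $y\in C^{1+\vartheta}$, with $0<\vartheta<1$, which vanish on $K$ and satisfy:
\begin{enumerate}
\item $Wx=\bA x$, where the matrix $\bA$ is smooth and $\bA\ge\mu>0$;
\item $Wy=-\bB y$, where the matrix $\bB$ is of class $C^\vartheta$ and $\bB>a$;
\item the matrix $(\rho\{y_i,x_k\})$ vanishes nowhere on $K$.
\end{enumerate}
Moreover, each neighbourhood of $K$ contains the support of a smooth $\chi$, with $0\le\chi\le1$ and $\chi=1$ near $K$, such that $W\chi\le0$ outside a compact set $E\subset\{\ell<j\}$.
\end{lemm}

\subsection{The weight}

By item 3, there is a smooth matrix $\bJ$ with $\sum\bJ_{ik}\rho\{y_i,x_k\}\ge1$ near $K$. We shrink $U$ so that this holds on $\bar U$, together with $a>0$, and so that $|x|+|y|$ is small there. We fix $\chi$ as in the lemma and $\tilde\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $\operatorname{supp}\chi$. We take $V$ in the interior of $\{\chi=1\}$, and $c_0$ such that $E\subset\{\ell<j-c_0\}$. Let $\Omega$ be the interior of $\{\tilde\chi=1\}$ with $E$ removed.

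Assume that $\{\ell\le j-c_0\}$ is controlled at order $\sigma'\in(0,\sigma]$. Choose $\kappa\in(0,1/2]$ with $\kappa a\le\mu/2$ on $U$, and then
\[ 0<\eta<\min(\sigma'/5,\vartheta/4),\qquad\delta=\frac{1-\eta}2,\qquad0<\gamma\le\frac\eta2,\qquad s=(\delta+\kappa)\gamma . \]
The calculus $\Psi_\delta$ gains $\eta$ orders at each step. The number $\gamma$ will be chosen last. {\it In this section the constants $c,C,C_i$ do not depend on $\gamma$}, while those in $\lesssim$ may.

Let $y^\sharp$ and $\bB^\sharp$ be the mollifications of $y$ and $\bB$ at scale $\rho^{-\delta}$, and put
\[ X=\rho^\delta x,\qquad Y=\rho^\delta y^\sharp,\qquad\hat X=\frac X{\la X\ra^2},\qquad\hat Y=\frac Y{\la Y\ra}, \]
where $\la X\ra^2=1+|X|^2$. By Appendix \ref{a:moll}, $\hat X$ and $\hat Y$ belong to $S^0_\delta$ over $U$, and for large $\rho$
\begin{equation}\label{XY}
\cW X=(\bA+\delta a)X,\qquad\cW Y=-\tilde\bB Y\ \bmod S_\delta^{-\eta},\qquad\tilde\bB:=\bB^\sharp-\delta a\ge a/2 .
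\end{equation}
Define
\[ g_0=\rho^s\la Y\ra^{4\eta}\la X\ra^{-\gamma}\exp(\la X\ra^{-2}),\qquad g=g_0^{\tilde\chi}\,\rho^{\chi-1},\qquad t=\tilde\chi\rho^\eta\hat Y . \]
We have $g\lesssim\rho^{3\eta+\chi-1}$ everywhere, and
\begin{equation}\label{gain}
g\gtrsim\rho^{s-\delta\gamma}=\rho^{\kappa\gamma}\quad\text{where }\chi=1 .
\end{equation}

Put $d_0=-\cW\log g_0$, $d=-\cW\log g$ and $b=\hat Y\cdot\tilde\bB\hat Y$. The symbol $d$ belongs to $S_\delta^r$ for all $r>0$. Over $\Omega$ we have
\[ d=d_0-(W\chi)\log\rho+(1-\chi)a\ge d_0 . \]
By (\ref{XY}), $d_0$ belongs to $S^0_\delta$, is affine in $\gamma$, and
\[ d_0=-sa+4\eta b+\big(\gamma\la X\ra^{-2}+2\la X\ra^{-4}\big)\,X\cdot(\bA+\delta a)X+O(\rho^{-\eta}). \]
Since $\mu+\delta a-(\delta+\kappa)a\ge\mu/2$, we get over $\Omega$
\begin{align}
d&\ge4\eta b-sa-O(\rho^{-\eta}),\label{d1}\\
d&\ge\tfrac12\mu\gamma-C\gamma\la X\ra^{-2}+c(|\hat X|^2+|\hat Y|^2)-O(\rho^{-\eta}).\label{d2}
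\end{align}
The right side of (\ref{d2}) fails to be positive only near $X=Y=0$. This is where the uncertainty principle will be used.

Let $G=\Op(g)$, $T=\Op(t)$, $w=Gu$ and $v=Tw$; the last one is vector-valued. Derivatives of order $k\ge1$ of $\log g$ are $O(\rho^{k\delta})$. So $G$ is hypoelliptic and has a parametrix \cite[Section 22.1]{Ho}. Consequently an operator whose symbol is $g$ times an element of $S_\delta^m$ lies in $\Psi^m_\delta G+\Psi^{-\infty}$, and the composition formula gives
\begin{equation}\label{HG}
i[H,G]=-\big(\Op(d/\rho)+R\big)G\ \bmod\Psi^{-\infty},\qquad R\in\Psi_\delta^{-1-\eta/2}.
\end{equation}

\subsection{Three inequalities}

Write $|\cdot|_*=\|\cdot\|_{-1/2}$. We call a quantity {\it negligible} if, for each $\epsilon>0$, it is bounded by $\epsilon(|w|_*^2+|v|_*^2)+C_{\epsilon,\gamma}D^2$. We write $\preceq$ for an inequality which holds up to a negligible quantity. The following are negligible.
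\begin{itemize}
\item The right side of (\ref{basic}) for $B=G$ or $B=T_iG$, since these operators have order at most $4\eta\le\sigma$.
\item The squared norms of $w$ and $v$ in $\cH^{-1/2-\eta/4}$, by interpolation.
\item $\|Aw\|^2_{2\eta-1/2}$ and $\|Av\|^2_{\eta-1/2}$, if $A\in\Psi^0$ is microsupported close enough to the complement of $\Omega$. Near $E$ this follows from the hypothesis, since $5\eta\le\sigma'$. Outside $\operatorname{supp}\chi$ it follows from $g\lesssim\rho^{3\eta-1}$.
\end{itemize}
Therefore, if a scalar or matrix symbol $m\in\bigcap_{r>0}S^r_\delta$ is non-negative over $\Omega$ for large $\rho$, the sharp G\r{a}rding inequality gives $0\preceq\Re\la\Op(m/\rho)w,w\ra$, and likewise for $v$.

\medskip\noindent{\it The inequality for $w$.} From (\ref{basic}) and (\ref{HG}),
\begin{equation}\label{I}
\Re\la\Op(d/\rho)w,w\ra\preceq0 .
\end{equation}

\noindent{\it The inequality for $v$.} We claim that
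\begin{equation}\label{II}
|v|_*^2\preceq C_1|w|_*^2 .
\end{equation}
Over $\Omega$, (\ref{XY}) gives $\cW t=\bM t\bmod S^0_\delta$, where
\[ \bM=\eta a-\tilde\bB+b-k\big(|\hat Y|^2-\hat Y\hat Y^{T}\big). \]
The constant $k$ is at our disposal, because the last matrix annihilates $t$. Let $e$ be a unit vector, $e_\perp$ its component orthogonal to $Y$, and $\tau=|\hat Y|^2\le1$. Then $b\le\tau(e\cdot\tilde\bB e+C|e_\perp|)$. Using (\ref{d1}) and $s\le\eta/2$, we find
\begin{align*}
e\cdot(\bM-d)e&\le\tfrac32\eta a-e\cdot\tilde\bB e+(1-4\eta)b-k\tau|e_\perp|^2+O(\rho^{-\eta})\\
&\le\tfrac32\eta a-4\eta\,e\cdot\tilde\bB e+\frac{C^2}{4k}+O(\rho^{-\eta}).
\end{align*}
We fix $k$ large. Then $d-\bM\ge\eta a/4$ over $\Omega$ for large $\rho$.

By (\ref{HG}), modulo smoothing operators,
\[ i[H,TG]=\big(i[H,T]-T(\Op(d/\rho)+R)\big)G . \]
Microlocally in $\Omega$, both $i[H,T]-\Op(\bM/\rho)T$ and $[T,\Op(d_0/\rho)]$ belong to $\Psi_\delta^{-1}$, uniformly in $\gamma$. The commutators of $T$ with $R$ and with $\Op((d-d_0)/\rho)$ have order at most $-1-\eta/2$ there. The term $Rv$ and the contributions from outside $\Omega$ are negligible once paired with $v$. So (\ref{basic}), summed over $B=T_iG$, gives
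\[ \Re\la\Op((d-\bM)/\rho)v,v\ra\preceq C|w|_*|v|_* . \]
Thus $c|v|_*^2\preceq C|w|_*|v|_*$, which proves (\ref{II}).

\medskip\noindent{\it The uncertainty inequality.} Put
\[ p_i=\tilde\chi\rho^{-1}\sum_k\bJ_{ik}\hat X_k,\qquad\pi=\rho\sum_i\{t_i,p_i\}\in S^0_\delta,\qquad w'=\Op(\tilde\chi\hat X)w . \]
The operator $\sum i[T_i,\Op(p_i)]$ equals $\Op(\pi/\rho)$ modulo $\Psi_\delta^{-1-\eta}$. Expanding the commutator, we obtain
\begin{equation}\label{III}
\Re\la\Op(\pi/\rho)w,w\ra\preceq C|w'|_*|v|_* .
\end{equation}
We now bound $\pi$ from below. Since $\eta+2\delta=1$,
\[ \rho^\eta\{Y_i,X_k\}=\rho\{y_i,x_k\}+O(|x|+|y|)+o(1)\qquad(\rho\to\infty), \]
and the constant in the $O$ term is independent of $\eta$. Moreover
\[ \partial\hat Y/\partial Y=\mathrm{Id}+O(|\hat Y|^2),\qquad\partial\hat X/\partial X=\la X\ra^{-2}\mathrm{Id}+O(|\hat X|^2). \]
The terms of $\pi$ in which a derivative falls on $\rho^\eta$ or on $\bJ/\rho$ are $O(\rho^{-\delta})$. By our choice of $U$, it follows that over $\Omega$
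\begin{equation}\label{pi}
\pi\ge\tfrac12\la X\ra^{-2}-C(|\hat X|^2+|\hat Y|^2)-o(1).
\end{equation}

\subsection{Proof of Proposition \ref{p:saddle}}

By (\ref{d2}) and (\ref{pi}), there is $C_2$ such that, for $\gamma$ small and then $\rho$ large,
\[ d+C_2\gamma\pi\ge c\gamma+c|\hat X|^2\quad\text{over }\Omega . \]
The G\r{a}rding inequality, followed by (\ref{I}), (\ref{III}) and (\ref{II}), gives
\[ c\gamma|w|_*^2+c|w'|_*^2\preceq C\gamma|w'|_*|v|_*\preceq c|w'|_*^2+C_3\gamma^2|w|_*^2 . \]
We fix $\gamma$ so small that $C_3\gamma<c/2$. Then $|w|_*^2\preceq0$, and $|v|_*^2\preceq0$ by (\ref{II}). Taking $\epsilon$ small in the definition of negligible quantities, we get $|w|_*\lesssim D$. By (\ref{gain}), $V$ is controlled at order $\kappa\gamma>0$.\hfill$\square$

\section{Limiting absorption}\label{s:lap}

\subsection{A global estimate}

Take $c_0<1/4$ valid in Proposition \ref{p:saddle} for all the focusing saddles $K_j$, $j<N$. Shrink their neighbourhoods $V_j$ so that $|\ell-j|<c_0/4$ on $V_j$. There are smooth functions $\varphi_\pm$ such that, on $Z_0$,
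\begin{align*}
a+W\varphi_-<0&\quad\text{on }\{\ell\le N-\tfrac14\}\setminus\textstyle\bigcup\operatorname{int}V_j,\\
a+W\varphi_+>0&\quad\text{on }\{\ell\ge N-\tfrac34\}.
\end{align*}
Indeed, such functions exist near the relevant $K_j$, and it suffices to add $\pm C\ell$ with $C$ large.

Choose $\omega_0>0$ so that these inequalities persist on $\{|h|\le4\omega_0\}$, and so that $W\ell>0$ on that set wherever $\ell$ is at distance at least $c_0/2$ from the integers. Let $\beta$ be a cut-off supported in $(-4\omega_0,4\omega_0)$ and equal to $1$ on $[-2\omega_0,2\omega_0]$. Put $J=(-\omega_0,\omega_0)$, $\rho_\pm=\rho e^{\varphi_\pm}$, and
\[ F_-=\{\ell\le N-\tfrac12\}\cup\{|h|\ge2\omega_0\},\qquad F_+=\{\ell\ge N-\tfrac12\}\cap\{|h|\le2\omega_0\}. \]
Finally, let $b_+=\chi_+(\ell)\beta(h)$, where $\chi_+$ increases from $0$ to $1$ on $[N-\frac34,N-\frac12]$. Then $b_+=1$ on $F_+$, and
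\begin{equation}\label{plus}
b_+Wb_+\ge0,\qquad\cW\rho_+\ge c\rho_+\ \text{ on }\operatorname{supp}b_+ .
\end{equation}

\begin{prop}\label{p:global}
Let $\sigma,\epsilon\in(0,1/4)$. There are $s\in(0,\sigma]$, depending only on $\sigma$, and $A_-\in\Psi^0$ elliptic on $F_-$, such that for $\Re z\in J$
\[ \|A_-u\|_{s-1/2}+\|u\|_{-1/2-\epsilon}+\sqrt\nu\,\|u\|_{1-\epsilon}\lesssim\|Lu\|_{1/2+\sigma}+\|u\|_{-n}. \]
\end{prop}

\begin{demo}
Let $r=j-c_0$ with $j<N$, or $r=N-1/2$. Suppose that all the $V_i$ with $i<r$ are controlled at some order $s>0$. Apply Lemma \ref{l:class} to $b=\chi_r(\ell)\beta(h)\rho_-^s$, where $\chi_r$ decreases from $1$ to $0$ on $[r,r+c_0/2]$. The derivative of the cut-off has the right sign, so $e$ can be supported arbitrarily near these $V_i$. With Lemma \ref{l:ell}, this shows that $\{\ell\le r\}$ is controlled at order $s$. If $r=j-c_0$ and $K_j$ is a focusing saddle, Proposition \ref{p:saddle} then controls $V_j$ at a positive order. By induction on $j$, $F_-$ is controlled at a positive order.

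Next apply Lemma \ref{l:class} to $b=b_+\rho_+^{-\epsilon}$. By (\ref{plus}), $e$ can be supported near $F_-$. Hence $\|u\|_{-1/2-\epsilon}\lesssim D$. The same lemma, with $b=\rho^{-\epsilon}$ and $e$ constant, gives $\sqrt\nu\|u\|_{1-\epsilon}\lesssim D$. Finally, interpolation absorbs the term $[u]$ of $D$, at the cost of $\|u\|_{-n}$.
\end{demo}

\subsection{The exceptional set}

Let $\Pi_R=\chi_0(\Lambda/R)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$ and $R\ge1$. For each $r\ge0$, the family $R^r[\Pi_R,H]$ is bounded in $\Psi^{r-1}$. In particular $[\Pi_R,H]\to0$ strongly from $\cH^m$ to $\cH^{m+1}$. This gives Green's formula
\begin{equation}\label{green}
\la(H-\omega)v,u\ra=\la v,(H-\omega)u\ra
\end{equation}
whenever $u\in\cH^{s-1/2}$, $v\in\cH^{-s-1/2}$, and $H-\omega$ gains one derivative on each of them. If $u\ne0$ is a solution as in the definition of $\cE$, any smooth $f$ with $\la f,u\ra\ne0$ proves item 3 of Theorem \ref{th:lap}.

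\begin{lemm}\label{l:bound}
Let $\epsilon\in(0,1/4)$, $\Re z_*\in J\setminus\cE$, $\Im z_*\ge0$ and $\nu_*\in[0,1]$. Then $\|u\|_{-1/2-\epsilon}\lesssim\|Lu\|_{1/2+\epsilon}$ for $(z,\nu)$ near $(z_*,\nu_*)$.
\end{lemm}

\begin{demo}
Otherwise, Proposition \ref{p:global} yields $(z_j,\nu_j)\to(z_*,\nu_*)$ and smooth $u_j$ with $\|u_j\|_{-n}=1$ and $L_ju_j\to0$ in $\cH^{1/2+\epsilon}$. By the same proposition, we may assume that $u_j\to u\ne0$ in $\cH^{-3/4}$, and $A_-u\in\cH^{s-1/2}$. Moreover
\[ \Im z_j\|u_j\|_0^2+\nu_j\la Qu_j,u_j\ra=-\Im\la L_ju_j,u_j\ra\to0 . \]
Hence $z_*$ is real, $\sqrt{\nu_j}\|u_j\|_1$ is bounded, $\nu_jQu_j\to0$ in $\cH^{-1}$, and $(H-z_*)u=0$. Also, for each fixed $B\in\Psi^0$, the right side of (\ref{ident}) tends to $0$ along the sequence.

Let $B_R$ and $B_R'$ have the symbols
\[ b_+\rho_+^s\big(1+(\rho_+/R)^{2s}\big)^{-1/2}\quad\text{and}\quad b_+\rho_+^s\big(1+(\rho_+/R)^{2s}\big)^{-1}. \]
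They belong to $\Psi^0$ for each $R$ and are bounded in $\Psi^s$. By (\ref{plus}) and the sharp G\r{a}rding inequality, uniformly in $R$,
\[ \|B_R'u_j\|_{-1/2}^2\le C\Re\la i[H,B_R]u_j,B_Ru_j\ra+C\|u_j\|_{-3/4}^2 . \]
Let $j\to\infty$ and then $R\to\infty$. We find that $u$ is in $\cH^{s-1/2}$ microlocally on $F_+$, hence everywhere. So $z_*\in\cE$, a contradiction.
\end{demo}

We now prove item 1. Let $\omega\in J$, and suppose that for each smooth $f$ the family $R_0(\omega+i\tau)f$ is bounded in $\cH^{-n}$ as $\tau\to0^+$. By Proposition \ref{p:global}, a weak limit solves $(H-\omega)v=f$ in $\bigcap_\epsilon\cH^{-1/2-\epsilon}$. So $\omega\notin\cE$, by item 3.

By Lemma \ref{l:bound}, this boundedness holds near each point of $J\setminus\cE$, so $\cE\cap J$ is closed in $J$. It also holds for almost every $\omega$. Indeed, for a Hilbert--Schmidt operator $A$, the operator $AR_0(\omega+i\tau)A^*$ has a norm limit for almost every $\omega$ \cite[Section 6.1]{Ya}, and we can take $A=\Lambda^{-n}$.

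Suppose finally that $k$ is an escape function. We extend it to $T^\star M\setminus0$ and take $\omega_0$ so small that $\{h,k\}\ge c$ on $\{|h|\le4\omega_0\}$. Let $(H-\omega)u=0$ with $\omega\in J$, $u\in\cH^{s-1/2}$ and $0<s<1/2$. Put
\[ \tilde\rho=(k^2+\epsilon^2\rho^2)^{1/2},\qquad m_R=(1+\tilde\rho/R)^{2s-1}. \]
With $\varsigma=(1-2s)\tilde\rho/(R+\tilde\rho)$, we have
\[ \{h,km_R\}=m_R\big(\{h,k\}(1-\varsigma k^2/\tilde\rho^2)+O(\epsilon)\big)\ge c'm_R \]
on $\{|h|\le4\omega_0\}$, if $\epsilon$ is small. By (\ref{green}), $\la[H,\Op(km_R)]u,u\ra=0$. Since $u$ is microlocally smooth outside $\{h=\omega\}$, the sharp G\r{a}rding inequality bounds $\|\Op(m_R^{1/2})u\|_0$ uniformly in $R$. Hence $u\in L^2$, and item 1 is proved.

\begin{rem}\label{generic}\rm
For all but countably many real $\tau$, the frequency $0$ is not exceptional for $H+\tau e^{-\Lambda}$, which has the same principal symbol as $H$. Indeed, let $u_\tau,u_{\tau'}\in\cH^{-1/2}$ be null solutions for $\tau\ne\tau'$. By (\ref{green}), $e^{-\Lambda/2}u_\tau$ and $e^{-\Lambda/2}u_{\tau'}$ are orthogonal in the separable space $L^2$.
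\end{rem}

\subsection{H\"older continuity}

It remains to prove item 2, and we may assume $\epsilon<1/4$. For $\Im z>0$, $L$ is elliptic and invertible, so $R_\nu(z)$ preserves $C^\infty$. By Lemma \ref{l:bound} and compactness, $R_\nu(z)$ and its adjoint are uniformly bounded from $\cH^{1/2+\epsilon'}$ to $\cH^{-1/2-\epsilon'}$ on our parameter set, for every $\epsilon'>0$.

Let $f,f'$ be smooth, of norm $1$ in $\cH^{1/2+\epsilon}$. Put $u=R_\nu(z)f$ and $v=R_{\nu'}(z')^*f'$, and let $s\le\epsilon$ be given by Proposition \ref{p:global} with $\sigma=\epsilon$. Then $u$ and $v$ are bounded in $\cH^{-1/2-s/2}$, and $A_-u$ is bounded in $\cH^{s-1/2}$.

The function $v$ solves $(-H+\bar z'-i\nu'Q)v=-f'$, which is an equation of the same type for $-H$. Pairing it with $v$ bounds $\sqrt{\nu'}\|v\|_1$. By (\ref{plus}), Lemma \ref{l:class} applies to $-H$ with $b=b_+\rho_+^s$ and $e=0$. So $v$ is bounded in $\cH^{s-1/2}$ microlocally near $F_+$.

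Since $\Pi_R$ commutes with $Q$,
\[ \la\Pi_Rf,v\ra-\la\Pi_Ru,f'\ra=\la[\Pi_R,H]u,v\ra+O\big(R^4(|z-z'|+|\nu-\nu'|)\big). \]
The left side is $\la(R_{\nu'}(z')-R_\nu(z))f,f'\ra+O(R^{-s/2})$. On the right, use a microlocal partition of unity subordinate to small neighbourhoods of $F_-$ and $F_+$. In each of the two pieces, one of $u,v$ is bounded in $\cH^{s-1/2}$ and the other in $\cH^{-1/2-s/2}$. So the commutator term is $O(R^{-s/2})$. Choosing $R=(|z-z'|+|\nu-\nu'|)^{-1/5}$ for close parameters gives H\"older continuity with exponent $s/10$. Absolute continuity follows from Stone's formula, and Theorem \ref{th:lap} is proved.

\section{Long time behaviour}\label{s:time}

We prove Theorem \ref{th:main}. Extend $u=u_\nu$ by $0$ to $t<0$. Its derivative
\[ u'(t)=i\mathbf 1_{t>0}\,e^{-it(H-i\nu Q)}f \]
is bounded in $L^2$ by $\|f\|_0$. Let $I\subset J\setminus\cE$ be a compact interval with $0$ in its interior. In the interior of $I$, the Fourier transform $\int e^{i\omega t}u'(t)\,dt$ is $F_\nu(\omega)=R_\nu(\omega)f$.

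Choose a Schwartz function $\Theta$ with $\hat\Theta$ supported in the interior of $I$ and equal to $1$ near $0$. Put
\[ r_\nu=u-\Theta*u=k*u',\qquad k(t)=\mathbf 1_{t>0}-\int_{-\infty}^t\Theta . \]
The function $k$ decreases rapidly and has integral $0$, so it has an integrable primitive. This gives both bounds on $r_\nu$.

Next, with $G_\nu(\omega)=\hat\Theta(\omega)(F_\nu(\omega)-F_\nu(0))/\omega$, we have
\[ \Theta*u(t)=F_\nu(0)\int_{-\infty}^t\Theta+\frac i{2\pi}\int e^{-i\omega t}G_\nu(\omega)\,d\omega . \]
Indeed, the two sides have the same derivative and tend to $0$ as $t\to-\infty$. By Theorem \ref{th:lap}, $F_\nu(\omega)$ is H\"older continuous in $(\omega,\nu)$ with values in $\cH^{-1/2-\epsilon}$. So for some $\alpha>0$, uniformly in $\nu$,
\[ \int\|G_\nu(\omega+\tau)-G_\nu(\omega)\|_{-1/2-\epsilon}\,d\omega\lesssim|\tau|^\alpha,\qquad\|F_\nu(0)-u_\infty\|_{-1/2-\epsilon}\lesssim\nu^\alpha . \]
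Taking $\tau=\pi/t$ shows that the Fourier integral is $O(t^{-\alpha})$. This proves the bound on $e_\nu=\Theta*u-u_\infty$.

Finally, let $\nu=0$. Near $0$, the spectral measure $m_f$ of $f$ has the continuous density $\pi^{-1}\Im\la F_0(\omega),f\ra$. Hence, by Fej\'er's theorem,
\[ \|u_0(t)\|_0^2=\int\frac{4\sin^2(t\omega/2)}{\omega^2}\,dm_f(\omega)=2t\Im\la u_\infty,f\ra+o(t).\]
\hfill$\square$

\section{Open problems}\label{s:open}

\begin{itemize}
\item When there are bounded trajectories, we do not prove that $\cE$ is discrete or that it consists of eigenvalues. By Theorems \ref{th:escape} and \ref{th:lap}, any singular continuous spectrum in $J$ is carried by the frequencies whose shell contains a bounded trajectory. So there is none if these frequencies are countable. Can it occur otherwise?
\item Non-hyperbolic closed leaves with $\bar a=0$, and cycles of connections through both focusing and defocusing elements, are not covered. What replaces Theorem \ref{th:main} for them?
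\item Our exponent $\alpha$ is not optimal. What is the best one, in terms of the Lyapunov exponents of the saddles?
\end{itemize}

\section*{Appendices}
\appendix

\section{Coordinates near a focusing saddle}\label{a:geom}

We prove Lemma \ref{l:geom}. The normal bundle of $K$ in $S^\star M$ is trivial, since $S^\star M$ is orientable and $K$ is a point or a circle. It splits into invariant subbundles according to the Lyapunov exponents. The exponent $0$ is simple and comes from the invariance of $h$.

Let $E^u\ne0$, $E^s$ and $E^{ss}$ correspond to the exponents $>0$, $<0$ and $<-\bar a$. Choose a Lyapunov metric for which the splitting is orthogonal and, along the linearized flow, $\frac{d}{dt}\log|e|$ is $>\mu$ on $E^u$, $<-\mu$ on $E^s$ and $<-a$ on $E^{ss}$, for some $\mu>0$. An orthonormal trivialization gives tubular coordinates $(\tau,\xi)\in K\times\R^d$.

For each $E\in\{E^u,E^s,E^{ss}\}$, there is a local manifold through $K$, tangent to $W$, whose tangent space along $K$ is $TK\oplus E^\perp$.
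\begin{itemize}
\item For $E^u$ it is smooth: it is the union over small $\omega$ of the local stable manifolds of the continuation of $K$ in $\{h=\omega\}$. For $E^s$, use the unstable manifolds in the same way.
\item For $E^{ss}$ it is of class $C^{1+\vartheta}$, by the pseudo-unstable manifold theorem \cite[Section 5]{HPS}, \cite{LW}. This theorem says that if the spectrum of a smooth diffeomorphism at a fixed point avoids a circle centred at $0$, there is a locally invariant $C^{1+\vartheta}$ manifold, for some $\vartheta>0$, tangent to the spectral subspace outside the circle. The same holds for a vector field at a zero. For a closed leaf, we apply it to the Poincar\'e map and sweep the result by the flow.
\end{itemize}

Write this manifold as a graph $\xi_E=\Gamma(\tau,\xi_{E^\perp})$, and put $\zeta_E=\xi_E-\Gamma\in E_\tau\subset\R^d$. The function $W\zeta_E$ is smooth in $\xi_E$ and vanishes where $\zeta_E=0$. By Taylor's formula in $\xi_E$, we get $W\zeta_E=\mathbf C\zeta_E$, with $\mathbf C$ smooth in the first two cases and $C^\vartheta$ in the third. Along $K$, the quadratic form of $\mathbf C$ on $E$ is the growth rate of the linearized flow. On $E^\perp$ we are free to define $\mathbf C$ as a large multiple of the identity, of either sign. Thus $x=\zeta_{E^u}$ and $y=\zeta_{E^{ss}}$ satisfy items 1 and 2 near $K$. Also $x'=\zeta_{E^s}$ satisfies $W|x'|^2\le0$.

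For item 3, recall that a function $f$ on $S^\star M$ determines a vector $V_f\in\ker\lambda$, the projection of $\rho\mathcal X_f$. It is dual to $df|_{\ker\lambda}$ for $d\lambda$, and $\rho\{f,f'\}=df'(V_f)$. As $W=V_h$, the $d\lambda$-orthogonal of $W$ in $\ker\lambda$ is $\ker\lambda\cap TZ_0$. So along $K$,
\[ P=(\ker\lambda\cap TZ_0)/\R W \]
is a symplectic bundle. It has the same exponents as $TZ_0/\R W$, apart from one exponent $-\bar a$ in the case of a closed leaf. In particular it contains $E^u$ and $E^{ss}$. By (\ref{conf}), two of its Lyapunov subbundles are $d\lambda$-orthogonal unless their exponents add up to $-\bar a$.

On $K$ we have $dx(W)=dy(W)=0$, so each $V_{x_k}$ has a class in $P$. Since $dx$ vanishes on the subbundles of exponent $\le0$, this class lies in $E^{ss}$. Since $dx$ is injective on $E^u\neq0$, the class is non-zero for some $k$. As $dy$ is injective on $E^{ss}$, we conclude that $dy(V_{x_k})\ne0$.

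Finally, let $\chi_1$ decrease from $1$ to $0$ on $[1/2,1]$, and put
\[ \chi=\chi_1(|x|^2/r_1^2)\,\chi_1(h^2/r_1^2)\,\chi_1(|x'|^2/r^2). \]
Its support shrinks to $K$ as $r,r_1\to0$. We have $W\chi\le0$ outside
\[ E=\{|x|\le r_1,\ |h|\le r_1,\ r^2/2\le|x'|^2\le r^2\}. \]
For $r_1=0$, this is a compact subset of $W^s(K)\setminus K$, on which $\ell<j$. So $E\subset\{\ell<j\}$ if $r_1$ is small compared with $r$.\hfill$\square$

\section{Mollification}\label{a:moll}

Denote by $y_\epsilon$ the convolution of $y$, in the tubular coordinates, with an even mollifier $j_\epsilon$ of width $\epsilon$. Thus $y^\sharp=y_\epsilon$ with $\epsilon=\rho^{-\delta}$. Since $y\in C^{1+\vartheta}$, we have $y_\epsilon\to y$ in $C^1$. Derivatives of order $k\ge1$ of $y_\epsilon$ in $(\theta,\log\epsilon)$ are $O(\epsilon^{1-k})$. This gives the symbol estimates for $\hat Y$ and $\log\la Y\ra$. Likewise $\bB^\sharp\in S^0_\delta$ and $\bB^\sharp\to\bB$ uniformly, so $\bB^\sharp\ge a$ for large $\rho$.

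Each of the three quantities
\begin{align*}
&\epsilon\partial_\epsilon y_\epsilon,\\
&Wy_\epsilon-(Wy)_\epsilon=\int j_\epsilon(\xi)\,\big(W(\theta)-W(\theta-\xi)\big)\cdot\nabla y(\theta-\xi)\,d\xi,\\
&(\bB y)_\epsilon-\bB_\epsilon y_\epsilon=\int j_\epsilon(\xi)\,\big(\bB(\theta-\xi)-\bB(\theta)\big)\big(y(\theta-\xi)-y_\epsilon(\theta)\big)\,d\xi
\end{align*}
is $O(\epsilon^{1+\vartheta})$. In the first two, the term linear in $\xi$ drops out because the kernel is even. It follows that
\[ \cW Y+\tilde\bB Y=O(\rho^{-\delta\vartheta}). \]
The left side also belongs to $S_\delta^\delta$. By interpolation between derivatives, it belongs to $S_\delta^{-r}$ for every $r<\delta\vartheta$. Since $\eta<\vartheta/4\le\delta\vartheta$, this proves (\ref{XY}).

\end{document}
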